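# TEXTURE SEGMENTATION AT THE MINIMAX RATE BY LOCAL RANK CORRELATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how accurately an $n\times n$ image can be segmented into unknown stationary textures of Gaussian dependence. Suppose that the correlation functions of any two textures differ by at least $\delta$, in Euclidean norm over the lags of size at most $R$. Then the minimax number of misclassified pixels is of order
$$n\cdot\min\Big\{n,\;R+\frac1\delta+\frac{R}{n\delta^2}\Big\},$$
with no logarithmic factor. The rate is attained in time $O(n^2\log n)$, under unknown piecewise monotone changes of illumination. Except very near the threshold of consistency, the procedure finds the number of textures, their ranges and the block size by itself. The local bi-orthogonal entropy, in contrast, misclassifies a fixed fraction of the pixels in some of the simplest images of this class.

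## 1. TEXTURE SEGMENTATION AND THE LOCAL RANK CORRELATIONS

*Texture segmentation* has to separate regions that may have the same brightness and differ only in the way their pixels are correlated. A correlation can be measured only on a block of some size, while a contour can be followed only with small blocks. When the textures are unknown, the image must also tell us which correlations are worth measuring.

Dente, Lima and Vilela Mendes [1] proposed a three-step method. They read a block size from a Fourier peak, replace each block by the entropy of its bi-orthogonal (singular value) decomposition, and trace contours in the resulting image. In their examples the entropy is little affected by illumination. They report two obstacles: a real image has no single block size, and its contours are hard to extract. They give no error bound. Several related questions have been treated mathematically:

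— *Boundary estimation with independent pixels.* The minimax rates are classical [2,3], and are attained up to logarithms by a recent neural estimator [4]. These models contain no texture in the present sense.

— *Regions of different mean.* Recovery bounds are known on graphs [5] and under dependent noise [6].

— *Detection of a texture.* Arias-Castro, Bubeck, Lugosi and Verzelen [7] study when a Markov random field hidden in white noise can be detected.

— *Clustering of local covariances.* The closest work is that of Zheng [8], for two Gaussian Markov textures whose autocovariances differ by $\Delta_\infty$ in supremum norm. Under a condition on the patches that straddle the boundary, $k$-means misclassifies at most $n(\log n)^\beta/\Delta_\infty^2$ pixels with high probability, for any $\beta>1$. No lower bound is given.

In this paper we find the optimal order of the error. To our knowledge it was not known, even for two textures. We keep the three-step plan of [1] and replace each step. Rank correlations as texture features go back to Harwood, Subbarao and Davis [9]. The pruned quadtrees and the box-counting condition are borrowed from [10,11].

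**The images.** Pixels are $t\in\{1,\dots,n\}^2$, with $n$ a power of two, and $|t|$ is the supremum norm. A *cell* is a dyadic square. Pixel $t$ has an unknown label $z(t)\in\{1,\dots,K\}$, where $K\ge2$ is also unknown. We observe
$$u(t)=\varphi_t(X_t),$$
where the unknown strictly increasing functions $\varphi_t$ describe illumination, camera response and gray level histogram. A cell is *pure* if $z(t)$ and $\varphi_t$ do not vary on it.

Fix an integer $L\ge1$ and numbers $0<\kappa\le1/4$, $F\ge2$. Let $J$ be the smallest power of two with $J\ge11L/\kappa$. Put $m=LJ$ and $p=n/(4J)$, and assume $n\ge8J$. The hypotheses are:

**(H1)** $X$ is a centered Gaussian vector whose covariance satisfies $F^{-1}I\le\Sigma\le FI$. If $z(s)=z(t)=k$, then $\Sigma(s,t)=\rho_k(s-t)$, where $\rho_k$ is an unknown correlation function with $\rho_k(0)=1$.

**(H2)** For every $\ell$, at most $Ln/\ell$ cells of side $\ell$ are impure. Every label covers at least $\kappa n^2$ pixels.

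**(H3)** $\sum_{|s-t|>p}\Sigma(s,t)^2\le F$.

Different regions may be correlated with each other. The first part of (H2) holds when the texture and illumination boundaries consist of a bounded number of curves of total length $O(n)$. For a large enough $F$, (H3) holds when correlations decay like $|s-t|^{-2}$. Below, $C$ and $c$ are positive constants that depend only on $L,\kappa,F$.

Let $H_R$ contain one lag from each pair $\pm h$ with $0<|h|\le R$, so that $|H_R|=2R(R+1)$. Define
$$\delta_{kl}(R)^2=\sum_{h\in H_R}\big(\rho_k(h)-\rho_l(h)\big)^2,\qquad w(R,\delta)=R+\frac1\delta+\frac{R}{n\delta^2}.\tag{1}$$
The error $\operatorname{err}(\hat z,z)$ is the number of misclassified pixels, minimized over renamings of the labels.

For a cell $Q$ of side $\ell\ge2R$, let
$$y_t=\ell^{-2}\big(\text{rank of }u(t)\text{ in }Q-\tfrac12\big)-\tfrac12 .$$
The *local rank correlation* $r_Q(h)$, $h\in H_R$, is the average of $y_ty_{t+h}$ over the pairs $t,t+h\in Q$.

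Cells of side $4p$ are called *tiles*, and cells of side $p$ are called *patches*. A tile $T$ is a $4\times4$ array of patches. Those in positions $(1,1)$ and $(3,3)$ are its *samples* $T_1,T_2$. Any two samples in the image are more than $p$ apart. A tile is *remote* from a patch if it neither contains nor touches it, and it is then more than $p$ away. All but at most four tiles are remote from a given patch.

The procedure uses a set of candidate ranges $\mathcal R\subset\{1,\dots,p/2\}$, a threshold $\lambda\ge1$, and a constant $A=A(L,\kappa,F)\ge4$ fixed in Appendix B.

**i) Identify the textures and their scales**

For distinct tiles $T,T'$ and $R\in\mathcal R$, form the following quantities, with vectors indexed by $H_R$:
$$d=r_{T_1}-r_{T'_1},\qquad v=d/\|d\|,\qquad \gamma=\langle v,\,r_{T_2}-r_{T'_2}\rangle .$$
We set $v=0$ if $d=0$. The *scale* of the pair is
$$\sigma(T,T')=\min\{R+1/\gamma:\ R\in\mathcal R,\ \gamma>0\},\tag{2}$$
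with $\min\emptyset=\infty$. We retain the minimizing $R,v,\gamma$.

Write $T\sim T'$ if $T=T'$ or $\sigma(T,T')>n/\lambda$. As long as there are three tiles with $T\sim T'\sim T''$ and $T\not\sim T''$, delete all three. On the remaining tiles $\sim$ is an equivalence relation. Its classes with more than $m$ tiles are called *groups*.

**ii) Construct the label image**

Treat each patch $U$ separately. For every two groups, choose $3m+1$ disjoint pairs $(T,T')$ of tiles remote from $U$, with $T$ in the first group and $T'$ in the second. Keep the $2m+1$ pairs of smallest scale. Let $\ell$ be the smallest power of two that is at least $A$ times every scale kept for $U$.

On a cell $Q\subset U$ of side $\ell$, a kept pair votes for the group of $T$ if
$$\big\langle v,\ r_Q-\tfrac12(r_{T_2}+r_{T'_2})\big\rangle>0,\tag{3}$$
and otherwise for the group of $T'$. The provisional label $\zeta^0(Q)$ is the group that wins the majority against every other group. If there is none, it is the first group.

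**iii) Segmentation from the label image**

For a labelling $\zeta$ of these cells, let $|\zeta|$ be the least number of dyadic squares that partition $U$ and on each of which $\zeta$ is constant. On $U$, the output $\hat z$ is a minimizer of
$$\#\{Q:\zeta(Q)\ne\zeta^0(Q)\}+|\zeta|.\tag{4}$$

If some step cannot be carried out, for instance because $\ell>p$, the output is a constant labelling. Ranks are found by sorting, correlations by the fast Fourier transform, and all ranges in (2) by cumulative sums. One upward pass through the quadtree minimizes (4). The total cost is $O(n^2\log n)$.

**Theorem 1.** *There is a constant $C_0=C_0(L,\kappa,F)$ with the following property. Assume (H1)–(H3), and put*
$$w=\max_{k\ne l}\ \min_{R\in\mathcal R}\ w(R,\delta_{kl}(R)).$$
*If $w\le n/(C_0\lambda^2)$, then*
$$\mathbb E\operatorname{err}(\hat z,z)\le C_0\,nw+C_0\,n^2|\mathcal R|\,e^{-\lambda/C_0}.\tag{5}$$

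Let $w_*$ be defined like $w$, with the minimum taken over all $R\ge1$.

**Corollary.** *Take for $\mathcal R$ the powers of two up to $p/2$, and take $\lambda=2C_0\log n$. Then $\mathbb E\operatorname{err}(\hat z,z)\le Cnw_*$ whenever $w_*\le cn/\log^2n$.*

Indeed, $\delta_{kl}(R)$ is nondecreasing in $R$, so rounding $R$ up to a power of two gives $w\le2w_*$. The last term of (5) is at most $C_0n$.

**Theorem 2.** *Let $R\ge1$ and $0<\delta\le1/4$. Let $\mathcal C(R,\delta)$ be the class of image laws that satisfy (H1)–(H3) and $\delta_{kl}(R)\ge\delta$ for all $k\neq l$. Then, with the infimum over all estimators,*
$$c\,n\min\{n,w(R,\delta)\}\le\inf_{\hat z}\sup_{\mathcal C(R,\delta)}\mathbb E\operatorname{err}(\hat z,z)\le C\,n\min\{n,w(R,\delta)\}.\tag{6}$$
*The lower bound already holds when every $\varphi_t$ is the identity and there are two connected regions with a common boundary of length at most $4n$.*

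Thus $w$ is the width of the uncertain strip along a contour. The term $R$ reflects that a detail smaller than the range of a texture may be invisible. The term $1/\delta$ is the side of the smallest block on which the contrast exceeds the noise. The term $R/(n\delta^2)$ is the price of learning the textures from the image itself. An analogous price occurs in the clustering of independent high-dimensional Gaussian vectors [12].

## 2. EXAMPLES

The examples are all analytical.

We begin with a case of pure textures. Let $X^0$ be a centered stationary Gaussian field of unit variance, with correlation $1/4$ at the lags $\pm(1,0)$ and zero at all other nonzero lags. Define
$$u_a(t)=X^0_t\quad(t_1\le a),\qquad u_a(t)=(-1)^{t_1}X^0_t\quad(t_1>a).$$
The two regions have the same histogram and opposite correlations.

**Proposition 3.** *Any rule that sees the image only through the singular values of rectangular blocks, of any sizes and positions, has expected error at least $n^2/8$ for $a=n/4$ or for $a=n/2$.*

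*Proof.* A block of $u_a$ is the corresponding block of $X^0$ multiplied by a diagonal matrix of signs. Its singular values therefore do not depend on $a$, and neither does the output. The two true partitions are at distance $n^2/4$, and err satisfies the triangle inequality. ∎

This applies to the entropy image of [1] for every prescribed block size. Here $\delta_{12}(1)=1/2$, so our procedure misclassifies $O(n)$ pixels on average.

The weakness is not confined to images of zero mean. Reversing the columns of a block preserves its singular values. Hence a texture and its mirror image, such as stripes along the two diagonals, have the same entropy distribution in pure blocks.

Next we change the illumination on part of the image, as in Figure 7 of [1]. Ranks in a pure cell are unaffected, and the new boundary only increases $L$. Theorem 1 therefore holds for arbitrary increasing changes of gray level, including nonlinear ones.

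Consider now textures of unit variance that differ at lags of bounded size. Then $\delta\ge\Delta_\infty$, and the optimal error is of order $\min\{n^2,n/\delta\}$. This removes a factor $(\log n)^\beta/\Delta_\infty$ from the bound of [8]. Consistent segmentation is possible exactly when $\delta\gg1/n$, whereas [8] requires $\Delta_\infty\gg n^{-1/2}(\log n)^{\beta/2}$. For fixed textures the error is a bounded number of pixels per unit of image side.

Several scales may coexist, as in the "bears" image of [1]. The minimum in Theorem 1 is taken separately for each pair of textures. One pair may thus be told apart at lag 1 and another only at lag 100, without this being known in advance.

Finally, take textures with no preferred range, but with smooth spectra. In addition to (H1)–(H3), assume
$$\sum_{h\in H_\infty}|h|^{2\alpha}\rho_k(h)^2\le1,\qquad\delta_{kl}(\infty)\ge\delta,$$
with $\alpha\ge1$ fixed and $\delta\le1/4$. The choice $R=\lceil(4/\delta)^{1/\alpha}\rceil$ gives $\delta_{kl}(R)\ge\delta/2$. Conversely, for $R=\lfloor\delta^{-1/\alpha}\rfloor$ the textures of Appendix C satisfy the smoothness constraint. The minimax error is therefore of order
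$$\min\big\{n^2,\ n/\delta+\delta^{-2-1/\alpha}\big\}.$$
There are two transitions. Above $\delta\asymp n^{-\alpha/(\alpha+1)}$, learning the textures costs nothing in order. The misclassified fraction can tend to zero if and only if $\delta\gg n^{-2\alpha/(2\alpha+1)}$.

The results have limitations. Illumination must be piecewise constant, so gradual shading is not covered. Exactly periodic textures violate (H1). Regions that differ only in their histograms are deliberately treated as one texture. The constants are large, and the tuning uses $L,\kappa,F$.

## Appendix A: *The local rank correlations*

We use three standard facts on the vector $X$ of (H1).

**(a)** For locally Lipschitz $f$ and $q\ge2$, the Maurey–Pisier inequality [13] gives
$$\|f(X)-\mathbb Ef(X)\|_{L^q}\le C\sqrt q\,\big\|\,\|\nabla f(X)\|\,\big\|_{L^q}.$$

**(b)** For square integrable $\psi$, the covariance matrix of $(\psi(X_t))_t$ is at most $F\operatorname{Var}\psi(X_t)\,I$. Indeed, by the Hermite expansion it equals $\sum_{j\ge1}\psi_j^2\Sigma^{\circ j}$, where $\sum_j\psi_j^2$ is the variance. Each entrywise power satisfies $\Sigma^{\circ j}\le FI$ by the Schur product theorem, since $\Sigma$ has unit diagonal.

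**(c)** Let $(Y_1,\dots,Y_j)$ be centered jointly Gaussian vectors whose covariance is at most $b$ times its block diagonal part. Chen, Dafnis and Paouris [14, Theorem 1(i)] show that $\mathbb E\prod f_i(Y_i)\le\prod(\mathbb Ef_i(Y_i)^b)^{1/b}$ for $f_i\ge0$. By (H1) we may take $b=F^2$. So for events $E_i$ that depend on disjoint sets of pixels,
$$\mathbb P(E_1\cap\dots\cap E_j)\le\prod_i\mathbb P(E_i)^{1/F^2}.\tag{A.1}$$

Let $\Phi$ be the normal distribution function. The Gaussian orthant formula shows that, in texture $k$, the covariance of $\Phi(X_t)$ and $\Phi(X_{t+h})$ is
$$c_k(h)=\frac1{2\pi}\arcsin\frac{\rho_k(h)}2 .$$
Consequently, on $H_R$,
$$\|c_k-c_l\|\ge\delta_{kl}(R)/(4\pi).\tag{A.2}$$

**Lemma A.1.** *Let $Q$ be a pure cell of texture $k$ and side $\ell\ge2R$. For every $v\in\mathbb R^{H_R}$ and $q\ge2$,*
$$\|\langle v,r_Q-c_k\rangle\|_{L^q}\le Cq\|v\|/\ell,\qquad\big\|\,\|r_Q-c_k\|\,\big\|_{L^q}\le CqR/\ell .$$
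*In particular, these two variables exceed $x\|v\|/\ell$ and $xR/\ell$ in absolute value with probability at most $Ce^{-cx}$.*

*Proof.* Put $M=\ell^2$. Let $M_h\ge M/4$ be the number of pairs of lag $h$ in $Q$. Define the symmetric matrix $B$ by $B(t,t+h)=v(h)/(2M_h)$ for $h\in H_R$, with zeros at all other lags. Then $\langle v,r_Q\rangle=y^TBy$, and the Hilbert–Schmidt norm satisfies $\|B\|_{HS}^2\le2\|v\|^2/M$.

Let $y^0_t=\Phi(X_t)-\frac12$, so that $\mathbb E\,y^{0T}By^0=\langle v,c_k\rangle$. By (b), $\mathbb E\|By^0\|^2\le F\|B\|_{HS}^2$. Moreover $\|By^0\|$ is a $\|B\|_{HS}$-Lipschitz function of $X$. By (a), its $L^q$ norm is at most $C\sqrt q\|B\|_{HS}$. The gradient of $y^{0T}By^0$ has norm at most $\|By^0\|$, so a second use of (a) gives
$$\|y^{0T}By^0-\langle v,c_k\rangle\|_{L^q}\le Cq\|B\|_{HS}.$$

It remains to control $e=y-y^0$. Since $Q$ is pure, $u$ and $y^0$ have the same ranks. By the rearrangement inequality, $\|e\|$ is the distance from $y^0$ to the set of all permutations of the grid $\big((i-\frac12)/M-\frac12\big)_{i\le M}$. It is therefore a 1-Lipschitz function of $X$.

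Let $G$ be the empirical distribution function of the variables $\Phi(X_t)$, $t\in Q$. The Cramér–von Mises identity reads
$$\|e\|^2+\frac1{12M}=M\int_0^1(G(x)-x)^2\,dx .$$
Applying (b) to indicator functions gives $\mathbb E\|e\|^2\le F/4$. By (a), the $L^q$ norm of $\|e\|$ is then at most $C\sqrt q$. Finally,
$$|y^TBy-y^{0T}By^0|\le2\|e\|\,\|By^0\|+\|B\|_{HS}\|e\|^2,$$
and the Cauchy–Schwarz inequality proves the first bound. The second follows from the first, applied to coordinate vectors, by Minkowski's inequality in $L^{q/2}$. Markov's inequality gives the tails. ∎

**Lemma A.2.** *Let $S,S'$ be sets of pixels more than $p$ apart. Let $\mathbb P_0$ be the law under which $X_S$ and $X_{S'}$ keep their marginals and are independent. Then $\mathbb P(E)\le C\,\mathbb P_0(E)^c$ for every event $E$ determined by $(X_S,X_{S'})$.*

*Proof.* Let $\Sigma_1$ and $\Sigma_0$ be the covariances under $\mathbb P$ and $\mathbb P_0$. The eigenvalues $\mu_i$ of $\Sigma_0^{-1/2}\Sigma_1\Sigma_0^{-1/2}$ lie in $[F^{-2},F^2]$, and (H3) gives $\sum(\mu_i-1)^2\le F^3$. With $a=1/(2F^2)$,
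$$\log\mathbb E_0\Big(\frac{d\mathbb P}{d\mathbb P_0}\Big)^{1+a}=-\frac12\sum_i\big[a\log\mu_i+\log(1-a(\mu_i-1))\big].$$
The bracket is smooth on $[F^{-2},F^2]$ and vanishes, with its derivative, at $\mu_i=1$. The sum is therefore bounded by a constant. Hölder's inequality concludes. ∎

## Appendix B: *The error of the procedure*

We prove Theorem 1, following the three steps. We write $c_T$ for $c_k$ when $T$ is a pure cell of texture $k$.

**The scales.** Let $E_1$ be the event that, for all distinct tiles $T,T'$ with $T$ pure and all $R\in\mathcal R$, the vector $v$ of step i) satisfies
$$|\langle v,r_{T_2}-c_T\rangle|\le\lambda/(8n).\tag{B.1}$$
This vector depends only on $T_1\cup T'_1$, which is more than $p$ away from $T_2$. Under the corresponding product law we may condition on $v$ and apply Lemma A.1. Lemma A.2 and a union bound then give $\mathbb P(E_1^c)\le C|\mathcal R|e^{-c\lambda}$.

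Exchanging $T$ and $T'$ only changes the sign of $v$. So on $E_1$, for pure $T,T'$,
$$|\gamma-\langle v,c_T-c_{T'}\rangle|\le\lambda/(4n).\tag{B.2}$$
In particular, $T\sim T'$ if the two tiles have the same texture.

Suppose now that $T,T'$ are pure with textures $k\neq l$. Take $R\in\mathcal R$ such that $w(R,\delta_{kl}(R))\le w$. On $H_R$ put
$$\theta=c_k-c_l,\quad\Delta=\|\theta\|,\quad\xi=d-\theta,\quad W_{TT'}=R+\frac4\Delta+\frac{4\|\xi\|}{\Delta^2}.$$
Let $W$ be the largest of the $W_{TT'}$. There are at most $J^4$ pairs, so Lemma A.1 and (A.2) give
$$\mathbb EW\le Cw.\tag{B.3}$$

Let $E_2$ be the event that all these pairs satisfy $|\langle\xi,\theta\rangle|\le\Delta\lambda/n$ and $\|\xi\|\le\lambda R/n$. By Lemma A.1, $\mathbb P(E_2^c)\le Ce^{-c\lambda}$. If $C_0\ge512\pi^2AJ$, then on $E_2$
$$W\le64\pi^2\lambda w\le\frac{n}{8AJ\lambda}.\tag{B.4}$$
It follows that $\Delta\ge2\lambda/n$, and hence $\langle d,\theta\rangle\ge\Delta^2/2$. Therefore
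$$\langle v,\theta\rangle\ge\frac{\Delta^2}{2(\Delta+\|\xi\|)}\ge\frac2W\ge\frac\lambda n .$$
By (B.2), $\gamma\ge\langle v,\theta\rangle/2$. Thus on $E_1\cap E_2$,
$$\sigma(T,T')\le W_{TT'}\le W<n/\lambda,\tag{B.5}$$
and $T\not\sim T'$.

**The groups.** We work on $E_1\cap E_2$. By (H2) there are at most $m$ impure tiles, and each texture has at least $\kappa J^2-m\ge10m$ pure tiles. Among pure tiles, $\sim$ means equality of texture. Every deleted triple therefore contains an impure tile, and at most $2m$ pure tiles are deleted.

A class without a pure tile has at most $m$ members. So the groups correspond one to one to the textures, and we name them accordingly. Each group has at least $8m\ge3m+5$ tiles, so the pairs of step ii) can be chosen.

Among the $3m+1$ disjoint pairs chosen for two groups, at least $2m+1$ consist of pure tiles. By (B.5), every kept pair has scale at most $W$. At least $m+1$ of the kept pairs are pure, which is a majority. By (B.4), the block size on every patch satisfies
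$$\ell\le2AW\le p/\lambda.\tag{B.6}$$

**The votes.** Fix a patch $U$ and a power of two $\ell\le p/\lambda$. Call a pure cell $Q\subset U$ of side $\ell$ *bad* if
$$|\langle v,r_Q-c_Q\rangle|\ge A/(4\ell)$$
for the retained vector $v$ of some pair of tiles remote from $U$ with $\sigma(T,T')\le\ell/A$. This definition does not involve the groups or the choice of pairs.

Suppose that $E_1\cap E_2$ holds, that $\ell$ is the size selected on $U$, and that $Q$ is pure and not bad. Consider a kept pure pair in which $T$ has the texture of $Q$. Its contrast satisfies $\gamma\ge1/\sigma(T,T')\ge\max\{A/\ell,\lambda/n\}$. The left side of (3) equals
$$\frac\gamma2+\langle v,r_Q-c_Q\rangle+\langle v,c_T-r_{T_2}\rangle\ \ge\ \frac\gamma2-\frac\gamma4-\frac\gamma8>0 .$$
The case where $T'$ has the texture of $Q$ is symmetric. So the true texture wins every majority, and $\zeta^0(Q)$ is correct.

**The contours.** Keep $U$ and $\ell$ fixed, and put $N=Ln/\ell$. For a labelling $\zeta$ with values in $\{1,\dots,K\}$, let $D_\zeta$ be the set of pure cells that it labels wrongly. Let $b_\zeta$ be the number of bad cells in $D_\zeta$. Let $E(U,\ell)$ be the event
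$$b_\zeta\le\tfrac14\big(|D_\zeta|+|\zeta|+N\big)\quad\text{for all }\zeta.\tag{B.7}$$

Let $\mathbb P_0$ make $X_U$ independent of the union of the remote tiles, and condition on those tiles. Whether $Q$ is bad then depends only on $X_Q$. By Lemma A.1, it has probability at most $CJ^4e^{-cA}$. By (A.1), any $j$ given cells are all bad with probability at most $\eta^j$, where $\eta=(CJ^4e^{-cA})^{1/F^2}$. We now fix $A\geq4$ so large that $\eta^{1/4}\le\kappa/8$.

A given $\zeta$ violates (B.7) with probability at most
$$2^{|D_\zeta|}\eta^{(|D_\zeta|+|\zeta|+N)/4}\le(\kappa/8)^{|\zeta|}e^{-N}.$$
A quadtree with $j$ leaves has fewer than $4j/3$ nodes and is coded by one bit per node. So at most $(4K)^j$ labellings have $|\zeta|=j$. Since $K\kappa\le1$, summation over $j$ gives $\mathbb P_0(E(U,\ell)^c)\le e^{-N}$.

Let $E_3$ be the intersection of the events $E(U,\ell)$ over the $16J^2$ patches and all powers of two $\ell\le p/\lambda$. Lemma A.2 gives
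$$\mathbb P(E_3^c)\le C\sum_{\ell\le p/\lambda}e^{-cn/\ell}\le Ce^{-c\lambda}.$$

Now work on $E_1\cap E_2\cap E_3$, with the size $\ell$ selected on $U$. Let $\zeta^*$ be any labelling that is correct on all pure cells. Only impure squares of side at least $2\ell$ need to be split to represent it, and by (H2) there are at most $N$ of them. Hence $|\zeta^*|\le1+3N\le4N$.

Compare the value of (4) at its minimizer $\zeta$ with its value at $\zeta^*$. A cell of $D_\zeta$ that is not bad contributes $+1$ to the difference. A bad cell of $D_\zeta$ contributes at least $-1$, and so does each of the at most $N$ impure cells. Therefore
$$|D_\zeta|+|\zeta|\le2b_\zeta+5N .$$
Together with (B.7), this gives $|D_\zeta|\le11N$.

At most $12N\ell^2=12Ln\ell$ pixels of $U$ are thus misclassified. By (B.6), the total error on $E_1\cap E_2\cap E_3$ is at most $CnW$. Elsewhere it is at most $n^2$. Now (B.3) yields (5). ∎

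**The upper bound in Theorem 2.** Write $\bar w=w(R,\delta)$. We may assume $C_0\ge8J$. If $\bar w>n/C_0$, the trivial bound $n^2$ suffices. Otherwise $R\le p/2$, and we apply Theorem 1 with $\mathcal R=\{R\}$ and $\lambda^2=n/(C_0\bar w)$. Since $e^{-\lambda/C_0}\le C\lambda^{-2}$, both terms of (5) are at most $Cn\bar w$. ∎

## Appendix C: *The lower bound*

We combine Assouad's lemma [15] with the second moment method of Ingster [16]. We write KL for the Kullback–Leibler divergence and TV for total variation. Pinsker's inequality states that $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$. Note that $J\ge44$.

**The test images.** Let $\ell\le p$ be a power of two. Texture 1 is white noise. Texture 2 is an independent stationary field whose correlations vanish beyond distance $\ell$ and whose spectral density lies in $[\frac12,\frac32]$. Every $\varphi_t$ is the identity.

The half $t_1>n/2$ has texture 2. In the band $n/2-2\ell<t_1\le n/2-\ell$, call the second, fourth, sixth, … cells of side $\ell$ *islands*. Join each island to that half by a *stalk* of $\ell$ pixels of texture 2, continuing its last column. For $\omega\in\{0,1\}^{n/2\ell}$, island $i$ has texture 2 if $\omega_i=1$. All other pixels have texture 1. Call this labelling $z_\omega$.

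Both regions are connected and have area at least $n^2/4$. Their common boundary has length at most $4n$. At a side $\ell'\le\ell$, only cells that meet a stalk can be impure. At larger sides, the impure cells lie in one row. Thus (H1)–(H3) hold.

Texture 2 may be drawn at random, independently of $\omega$. Let $P_\omega$ be the resulting law of the image. Suppose that
$$\mathrm{TV}(P_\omega,P_{\omega'})\le\tfrac12\quad\text{whenever }\omega,\omega'\text{ differ in one coordinate.}\tag{C.1}$$
By Assouad's lemma, any estimate of a uniformly distributed $\omega$ has on average at least $n/(8\ell)$ wrong coordinates. Moreover, $\operatorname{err}(z_\omega,z_{\omega'})$ is $\ell^2$ times the Hamming distance between $\omega$ and $\omega'$. Replacing $\hat z$ by the nearest $z_\omega$ at most doubles its error. Hence (C.1) implies
$$\inf_{\hat z}\sup\mathbb E\operatorname{err}(\hat z,z)\ge n\ell/16.\tag{C.2}$$

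**The terms $R$ and $1/\delta$.** Let $\ell$ be the largest power of two not exceeding $\min\{p,\max(R,1/(4\delta))\}$. Give texture 2 the correlation $\delta$ at the lags $\pm(0,\min(R,\ell))$, and zero at all other nonzero lags. Each island is then independent of the rest of the image.

If $\ell\le R$, an island is white noise under both labels. Otherwise $\ell\le1/(4\delta)$, and under label 2 its covariance is $I+B$ with $\|B\|\le\frac12$ and $\|B\|_{HS}^2\le2\ell^2\delta^2$. Since $x-\log(1+x)\le x^2$ for $|x|\le\frac12$, its divergence from white noise is at most $\ell^2\delta^2\le1/16$. In both cases (C.1) holds, and (C.2) gives the lower bound $cn\min\{n,R+1/\delta\}$.

**The term $R/(n\delta^2)$.** Put $w_3=\min\{n,R/(n\delta^2)\}$. If $w_3\le8JR$, the preceding bound suffices. Assume then that $w_3>8JR$. This implies $R<n/(8J)$ and $R\delta^2<1/(64J^2)$. Let $\ell$ be the largest power of two not exceeding $w_3/(4J)$. Then $R\le\ell\le p$.

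*The prior.* Put $D=|H_R|\ge2R^2$. For signs $\varepsilon\in\{\pm1\}^{H_R}$, let $\rho_2(\pm h)=\delta\varepsilon_h/\sqrt D$ for $h\in H_R$, with zero at larger lags. Then $\delta_{12}(R)=\delta$, and the spectral density is $1+g$, where
$$g(x)=\frac{2\delta}{\sqrt D}\sum_{h\in H_R}\varepsilon_h\cos(h\cdot x).$$
Integrals below are taken with the normalized measure on the torus. For uniform signs, Khintchine's inequality gives $\mathbb E\int g^4\le48\delta^4$. Our prior is the uniform law conditioned on the event $\int g^4\le96\delta^4$, which has probability at least $\frac12$.

The function $g^2$ has at most $25R^2$ nonzero Fourier coefficients. On this event, therefore,
$$\|g\|_\infty^2\le5R\Big(\int g^4\Big)^{1/2}\le50R\delta^2\le\tfrac14 .$$
So every texture in the prior is admissible.

*Detaching an island.* Fix an island and the labels of all the others. Let $Y_0$ be the field on the pixels of texture 2 outside the island. Let $Y_1$ be the field on the island when it has texture 2.

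Given $\varepsilon$, only the first $R$ pixels of its stalk are correlated with the island. Deleting these correlations changes the covariance by at most $4R\delta^2$ in squared Hilbert–Schmidt norm. Both covariances are at least $\frac12I$, so the inequality used above bounds the divergence by $8R\delta^2$. This changes the law by at most $2\sqrt{R\delta^2}<\frac14$ in total variation, and the same holds after averaging over $\varepsilon$.

We may thus take $Y_0$ and $Y_1$ independent given $\varepsilon$. With $\nu$ the white noise law on the island, it is enough for (C.1) to prove
$$k_1:=\mathrm{KL}\big(\operatorname{law}(Y_0,Y_1)\,\big\|\,\operatorname{law}(Y_0)\otimes\nu\big)\le\tfrac18.\tag{C.3}$$

*Replicating the island.* Put $M=n^2/\ell^2$. Let $Y_2,\dots,Y_M$ be further copies of $Y_1$, all independent given $\varepsilon$. Define
$$k_j=\mathbb E\,\mathrm{KL}\big(\operatorname{law}(Y_j\mid Y_0,\dots,Y_{j-1})\,\big\|\,\nu\big).$$
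For $j=1$ this agrees with (C.3). The law of $Y_j$ given $Y_0$ is that of $Y_1$ given $Y_0$, so convexity of KL gives $k_1\le k_j$.

Let $\mathbf P$ be the law of $(Y_0,\dots,Y_M)$. Let $\mathbf Q$ be white noise in the same dimension, which is at most $2n^2$. By the chain rule and Jensen's inequality,
$$Mk_1\le\mathrm{KL}(\mathbf P\|\mathbf Q)\le\log\mathbb E_{\mathbf Q}\Big(\frac{d\mathbf P}{d\mathbf Q}\Big)^2.\tag{C.4}$$

*The second moment.* Given $\varepsilon$, write the covariance of $(Y_0,\dots,Y_M)$ as $I+B$. Let $B'$ correspond to an independent draw $\varepsilon'$ from the prior. Gaussian integration gives
$$\mathbb E_{\mathbf Q}(d\mathbf P/d\mathbf Q)^2=\mathbb E\det(I-BB')^{-1/2}.$$
Since $\|BB'\|\le\frac14$, the logarithmic series yields
$$-\tfrac12\log\det(I-BB')\le\tfrac12\operatorname{tr}BB'+\|BB'\|_{HS}^2 .$$

Each diagonal block of $B$ is a compression of the convolution operator with symbol $g$. Jensen's inequality in an eigenbasis of the block gives $\operatorname{tr}B^4\le2n^2\int g^4$. Hence
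$$\|BB'\|_{HS}^2\le(\operatorname{tr}B^4\operatorname{tr}B'^4)^{1/2}\le192\,n^2\delta^4 .$$

Next,
$$\tfrac12\operatorname{tr}BB'=\frac{\delta^2}D\sum_{h\in H_R}N_h\varepsilon_h\varepsilon'_h,$$
where $N_h\le2n^2$ counts the pairs of lag $h$ within the blocks. Removing the conditioning from both priors costs a factor of at most 4. Using $\cosh x\le e^{x^2/2}$, we get
$$\mathbb E\exp\big(\tfrac12\operatorname{tr}BB'\big)\le4\exp(2n^4\delta^4/D)\le4\exp(n^4\delta^4/R^2).$$

Insert these estimates in (C.4) and use $R\le n$. Both $\ell/n$ and $\ell n\delta^2/R$ are at most $1/(4J)$, so
$$k_1\le\frac{\ell^2}{n^2}\Big(\log4+193\,\frac{n^4\delta^4}{R^2}\Big)\le\frac{195}{16J^2}<\frac18 .$$
This proves (C.3), and (C.2) gives the lower bound $nw_3/(128J)$. Together with the bound for the first two terms, this completes the proof of Theorem 2. ∎
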